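\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,height=24cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Chaotic iterations and the interaction graphs\\ that force topological chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Chaotic iterations go back to Chazan and Miranker~\cite{CM} and to Robert~\cite{Robert}, who studied their convergence. Bahi and Guyeux~\cite{BG} showed that the chaotic iterations of a Boolean map on $\N$ cells are chaotic in Devaney's sense as soon as they are transitive, and that this happens for the negation. Bahi, Couchot, Guyeux and Richard~\cite{BCGR} reduced transitivity to the strong connectivity of a graph with $2^{\N}$ vertices. They also gave a sufficient condition on the signed interaction graph, which has only $\N$ vertices. That condition forbids all feedback between distinct cells.\medskip

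We give a necessary and sufficient condition. Let $D$ be a signed digraph in which each interaction has a single sign. All maps with interaction graph $D$ are chaotic if and only if $D$ has no source, all its cycles are negative, all its cycles other than loops have even length, and no initial component is a blown-up cycle. This can be tested in polynomial time. When an interaction may have both signs, we obtain a criterion that contains the earlier one, and we prove that the decision problem becomes coNP-hard.

\section{Introduction}

Take a system of four Boolean cells, updated one at a time in any order, with the rule
\[
f(x_1,x_2,x_3,x_4)=(\ov{x_4},\,x_1,\,x_2,\,x_3).
\]
Only eight states can be reached from $0000$, so these iterations are not transitive. If the first component is replaced by $\ov{x_3}\wedge\ov{x_4}$, they are still not transitive, since the state $1010$ cannot be entered. If it is replaced by $\ov{x_2}\wedge\ov{x_4}$, all sixteen states communicate and the iterations are chaotic. We want to read such differences on the \emph{interaction graph}, which records only which cell acts on which, and with what sign.

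\medskip

The main theorem of~\cite{BG} states that transitive chaotic iterations are chaotic, and gives the negation as an example. The most general criterion on the interaction graph that we know is that of~\cite{BCGR}, recalled below as Theorem~\ref{th:old}. It allows no cycles except loops. Particular systems with longer cycles have also been analysed: isolated cycles by Remy, Moss\'e, Chaouiya and Thieffry~\cite{RMCT}, two cycles sharing one cell by Melliti \emph{et al.}~\cite{MNRSS}, and exclusive-or networks by Alcolei, Perrot and Sen\'e~\cite{APS}. The closest of these to our work is~\cite{MNRSS}, where all states are shown to communicate when both cycles are negative and of even length. For general graphs without positive cycles, the attractor is unique~\cite{RC}. If the graph is also strongly connected and has an arc, every cell keeps changing in the attractor~\cite{ARS}. Chaos requires more, namely that the attractor be the whole state space.

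\medskip

We ask which interaction graphs \emph{force} chaos, whatever the rules placed on them. Theorem~\ref{th:main} answers this for all graphs in which each interaction has one sign, that is, for all locally monotone systems. The substantial part is sufficiency. A negative cycle carries tokens, which can move and cancel but cannot be created. We prove that, when the cycles are negative and even, counting tokens gives the only obstruction to reachability.

\bigskip

Section~\ref{s:recalls} contains the definitions and the results of~\cite{BCGR}. Section~\ref{s:tools} introduces rings and their levels. The characterization is proved in Section~\ref{s:chaos}, with one lemma deferred to the appendix. Section~\ref{s:hard} treats interactions with both signs, and Section~\ref{s:disc} lists open questions.

\section{Basic recalls}\label{s:recalls}

\subsection{Chaotic iterations}

Let $\B=\{0,1\}$, let $V$ be a set of $\N$ \emph{cells}, and let $f:\B^V\to\B^V$ have components $f_i$. For a \emph{state} $x\in\B^V$, we write $\ov{x}^{\,i}$ for $x$ with cell $i$ negated. To \emph{update} $i$ is to replace $x_i$ by $f_i(x)$, and the resulting state is $F_f(i,x)$. A cell \emph{rises} or \emph{falls} when it is updated to $1$ or to $0$. The truth value of a statement $P$ is $[P]$. Increasing and decreasing are meant in the weak sense.

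The \emph{iteration graph} $\Gamma(f)$ has vertex set $\B^V$ and arcs $x\to F_f(i,x)$.

\begin{definition}
A \emph{trap} of $f$ is a function $\varphi:\B^V\to\B$ such that $\varphi(x)\leqslant\varphi(x')$ for each arc $x\to x'$ of $\Gamma(f)$.
\end{definition}

The indicator of the set of states reachable from a given state is a trap. Hence two states lie in the same strong component of $\Gamma(f)$ if and only if no trap separates them.

\subsection{Devaney's chaos}

Number the cells from $1$ to $\N$. Following~\cite{BG,BCGR}, a \emph{strategy} is a sequence $S\in V^{\mathbb N}$, and the chaotic iterations of $f$ are the orbits of
\[
G_f(S,x)=\bigl((S^{n+1})_{n\geqslant0},\,F_f(S^0,x)\bigr)
\]
on $V^{\mathbb N}\times\B^V$. The distance between $(S,x)$ and $(\check S,\check x)$ is $\sum_i|x_i-\check x_i|+\frac9{\N}\sum_{n\geqslant0}10^{-n-1}|S^n-\check S^n|$.

\begin{definition}[Devaney~\cite{Dev}]
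A continuous self-map of a metric space is \emph{chaotic} if it is topologically transitive, has dense periodic points and depends sensitively on initial conditions.
\end{definition}

We call $f$ chaotic when $G_f$ is, and we assume $\N\geqslant2$ whenever we speak of chaos.

\begin{theorem}[\cite{BCGR}]\label{th:gamma}
$G_f$ is chaotic if and only if it is transitive, if and only if $\Gamma(f)$ is strongly connected.
\end{theorem}

\subsection{Interaction graphs}

The \emph{interaction graph} $D(f)$ has vertex set $V$. It has a positive (resp.\ negative) arc $j\to i$ if, in some state, changing $x_j$ from $0$ to $1$ strictly increases (resp.\ decreases) $f_i$. A signed digraph is \emph{simple} if it has no two parallel arcs of opposite signs. Loops are allowed. Paths and cycles of a signed digraph are directed and repeat no vertex, and their sign is the product of the signs of their arcs. A \emph{source} is a vertex of in-degree zero. A strong component is \emph{initial} if no arc enters it from outside.

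\begin{theorem}[\cite{BCGR}]\label{th:old}
Suppose that the only cycles of $D(f)$ are loops, that each cell with a positive loop also has a negative loop, and that each cell can be reached from a negative loop. Then $f$ is chaotic.
\end{theorem}

\section{A structural approach for chaotic iterations}\label{s:tools}

This section sets up the objects used in the induction of Section~\ref{s:chaos}.

\subsection{Three operations and the host graph}

The following operations are standard. See~\cite{ARS} for switching and~\cite{Rozum} for reversal.
\begin{itemize}
\item \emph{Freezing} some cells at given values yields a map on the other cells. Its interaction graph is a subgraph of $D(f)$, and traps restrict to traps.
\item \emph{Switching} a cell exchanges the names of its two values. This preserves $\Gamma(f)$ up to isomorphism, and it preserves the signs of the cycles of $D(f)$.
\item The \emph{reverse} of $f$ is given by $f^R_i(x)=\ov{f_i(\ov x^{\,i})}$. Apart from loops, $\Gamma(f^R)$ is $\Gamma(f)$ with its arcs reversed. So $\varphi$ is a trap of $f$ if and only if $1-\varphi$ is a trap of $f^R$. The graph $D(f^R)$ is $D(f)$ with the signs of all arcs other than loops changed.
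\end{itemize}

\begin{definition}
A \emph{host} is a strongly connected signed digraph $H$ in which every cycle is negative, and is either a loop or of even length. A map $f$ is \emph{hosted} by $H$ if $D(f)$ is a subgraph of $H$, not necessarily spanning.
\end{definition}

Each arc of a host lies on a cycle, so hosts are simple. A strongly connected digraph without odd cycles is bipartite, so $H$ has two \emph{sides}, and each arc other than a loop joins opposite sides. The three operations send hosted maps to hosted maps, switching and reversal being applied to $H$ as well. In any one statement below, all hosted maps have the same host $H$.

A state $y$ of a set $Y$ of vertices \emph{pushes} $u$ to $b$ if, for $j\in Y$, we have $y_j=b$ when $j\to u$ is a positive arc of $H$, and $y_j=\ov b$ when it is a negative arc. If $f$ is hosted and $y^0,y^1$ push $u$ to $0$ and to $1$, then
\begin{equation}\label{eq:sandwich}
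f_u(\cdot,y^0)\leqslant f_u(\cdot,y)\leqslant f_u(\cdot,y^1)\qquad\text{for all }y\in\B^Y.
\end{equation}

\subsection{Rings and levels}

\begin{definition}
A \emph{ring} of length $k\geqslant3$ is a map $h$ on a set $K$, partitioned into nonempty \emph{layers} $L_1,\dots,L_k$, which after some switching has the \emph{normal form}
\[
h_i=p_{t-1}\quad\text{for all } i\in L_t,\ 1\leqslant t\leqslant k.
\]
Here $p_t$, for $1\leqslant t\leqslant k$, is an increasing Boolean function that depends on exactly the cells of $L_t$, and $p_0=\ov{p_k}$. We say that $h$, or $K$, is a \emph{ring of $f$} if $f_i=h_i$ for all $i\in K$.

In a given state, an index $t\in\{1,\dots,k\}$ is a \emph{token} if $p_{t-1}\neq p_t$. The \emph{level} $\lambda$ is the number of tokens.
\end{definition}

A ring of $f$ is an initial component of $D(f)$, so distinct rings of $f$ are disjoint. Switching all of $L_1$ gives a normal form in which $L_1$ is the last layer, so any layer may be taken as the first. Once the first layer is chosen, the signs of all arcs are prescribed, and the normal form is unique up to switching all of $K$. The level does not depend on these choices.

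Each set of indices of odd size is the token set of exactly two \emph{words} $p_1\cdots p_k$, and these are complementary. A state of $L_t$ is \emph{pivotal} for $i\in L_t$ if negating $x_i$ changes $p_t$. In that case $p_t=x_i$. The next lemma extends the description of isolated cycles in~\cite{RMCT}.

\begin{lemma}\label{l:ring}
Let $h$ be a ring of even length $k$.
\begin{enumerate}
\item[(a)] The level takes the values $1,3,\dots,k-1$ and never increases along $\Gamma(h)$. For each level $\ell\geqslant3$, some path leads from level $\ell$ to level $\ell-2$.
\item[(b)] Any two states of the same level are joined by a path.
\item[(c)] For odd $r\leqslant k-3$ and any $t$, some word of level $r$ has level $r+2$ after $p_t$ is changed. In particular $[\lambda\leqslant r]$ depends on every cell.
\item[(d)] Reversing $h$ and switching the odd layers gives a ring in normal form, with level $k-\lambda$.
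\end{enumerate}
\end{lemma}

\begin{proof}
Read token positions modulo $k$. An update in $L_t$ either leaves $p_t$ unchanged or makes it equal to $p_{t-1}$. In the second case the token $t$ moves to $t+1$, or cancels with a token already there. Updating the whole layer always achieves $p_t=p_{t-1}$. This gives (a). For (c), take a token set that avoids $t$ and $t+1$. For (d), note that $h^R_i=\ov{p_{t-1}}$, and that the switching negates $p_t$ for odd $t$ only.

For (b), consider the digraph of token moves on the words of level $\ell$. Each word has equal in-degree and out-degree, both being the number of cyclic runs of tokens. So it suffices to show that this digraph is weakly connected. Forward and backward moves connect all token sets of size $\ell$. A word is complemented by carrying every token to the initial position of the next one. This is possible because $\ell<k$: advance by one step a token that has a free position ahead, move the others in backward order, and finish with the first.

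Now let $x,x'$ have level $\ell$. Take a sequence of moves from the word of $x$ to that of $x'$ that changes each $p_t$ at least twice. Perform each move by updating the whole layer, except for the last move of each layer. The layer is constant before that move, and we update only its cells that differ from $x'$. This leads to $x'$.
\end{proof}

\begin{lemma}\label{l:push}
Let $K$ be a hosted ring, $u\notin K$ a vertex of $H$, and $b\in\B$. Each level contains a state that pushes $u$ to $b$ and is constant on every layer on the side of $u$.
\end{lemma}

\begin{proof}
Let a shortest path of $H$ from $u$ to $K$ end at $w$, and take a normal form with $w\in L_1$. For each in-neighbour $j$ of $u$ in $L_2\cup\dots\cup L_k$, this path, a positive path from $w$ to $j$ in the ring, and the arc $j\to u$ form a cycle. So all these arcs $j\to u$ have the same sign, and pushing $u$ to $b$ asks the same value $d$ of all these cells $j$.

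If $u$ is on the side of the odd layers, set all even layers to $d$. Exactly one of $1,2$ is then a token. Each of $L_3,L_5,\dots,L_{k-1}$ contributes no token or two tokens, according to the constant we put on it.

Otherwise set $L_3,L_5,\dots,L_{k-1}$ to $d$, and set $L_1$ as pushing requires. One of $L_2,L_k$ contributes exactly one token. The other, and each of $L_4,L_6,\dots,L_{k-2}$, contributes none or two, as we choose. In both cases there are $k/2-1$ free choices, so every level occurs.
\end{proof}

\subsection{Recovering a ring from a trap}

\begin{lemma}\label{l:local}
Let $h$ be a ring of even length $k$ on $K$, let $i\in L_1$, and suppose that all arcs of $D(h)$ not ending at $i$ belong to $H$. Let $F:\B^K\to\B$ be such that each signed dependence of $F$ on a cell $j$ is an arc $j\to i$ of $H$. Let $r\leqslant k-3$ be odd. Suppose that $F(x)=x_i$ for every $x$ that is constant on each of $L_2,\dots,L_{k-1}$ and has $\lambda(x)=r$ and $\lambda(\ov x^{\,i})=r+2$. Then $F=h_i$.
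\end{lemma}

\begin{proof}
An arc $j\to i$ with $j\in K\setminus\{i\}$ closes a cycle with a path of the ring. Its length is $t$ if $j\in L_t$ with $t\geqslant2$, and $k+1$ if $j\in L_1$. So $j$ lies in an even layer and the arc is negative. Thus $F$ is a decreasing function of $x_i$ and of the even layers.

Fix any state $z$ of $L_k$ and put $b=\ov{p_k(z)}$. Extend $z$ to $x$ as follows. Make $L_1$ pivotal for $i$ with $x_i=b$. Set $(r-1)/2$ of the layers $L_3,L_5,\dots,L_{k-3}$ to $\ov b$, and all remaining layers to $b$. Then $\lambda(x)=r$ and $\lambda(\ov x^{\,i})=r+2$, so $F(x)=b$. In $x$, all the variables of $F$ outside $L_k$ equal $b$. As $F$ is decreasing, it equals $b$ on every extension of $z$.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $f$ be hosted, and let a trap $\varphi$ of $f$ be a decreasing function of the levels of some disjoint hosted rings. Each of these rings on whose level $\varphi$ depends is a ring of $f$.
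\end{lemma}

\begin{proof}
Let $h$ be such a ring, on $K$. Fix the other levels so that $\varphi=[\lambda\leqslant r]$ with $r$ odd and $1\leqslant r\leqslant k-3$. Let $\Lambda$ be the set of states of $V\setminus K$ with these levels. For $i\in K$ and $y\in\Lambda$, Lemma~\ref{l:local} gives $f_i(\cdot,y)=h_i$. By Lemma~\ref{l:push}, $\Lambda$ contains states pushing $i$ to $0$ and to $1$. So $f_i=h_i$ by~\eqref{eq:sandwich}.
\end{proof}

\subsection{Safe literals}

Let $f$ be hosted, with no constant component. A \emph{literal} is a pair $(j,c)\in V\times\B$. It \emph{forces} $(i,d)$, where $i\neq j$, if $f_i(x)=d$ whenever $x_j=c$. A literal is \emph{safe} if it forces nothing, so that freezing $j$ at $c$ creates no constant component. An \emph{initial cycle} is a cycle of $D(f)$ of length at least two whose cells all have in-degree one. Such cycles also play an exceptional role in~\cite{ARS}.

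\begin{lemma}\label{l:safe}
If $j$ lies on no initial cycle, then each literal $(j,c)$ starts a sequence of distinct literals, each forcing the next, that ends at a safe literal.
\end{lemma}

\begin{proof}
If $(j,c)$ forces $(i,d)$, then $j\to i$ is an arc, and it is positive exactly when $c=d$. Consider a cycle of the forcing relation. Its cells cannot be distinct, since they would form a positive cycle. So it contains both literals of some cell $i$. The two literals that force them cannot hold together, so they are the two literals of one cell $j'$, and $f_i$ is $x_{j'}$ or $\ov{x_{j'}}$. Repeating this backwards shows that the cells involved form an initial cycle. A forcing sequence that starts outside the initial cycles cannot enter one. It therefore never repeats a literal, and must stop.
\end{proof}

\section{Interaction graphs and topological chaos}\label{s:chaos}

We first describe all traps of a hosted map, then deduce transitivity, and finally chaos.

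\subsection{Reachability}

\begin{theorem}\label{th:core}
Let $f$ be a hosted map with no constant component. Every trap of $f$ is a function of the levels of the rings of $f$. Equivalently, two states lie in the same strong component of $\Gamma(f)$ if and only if they have the same level on every ring of $f$.
\end{theorem}

By Lemma~\ref{l:ring}, such a function is automatically decreasing, and the set of cells on which it depends is a union of rings.

The proof uses one way of enlarging a ring. Given a ring in normal form on $K$ and a new cell $s$, put
\begin{equation}\label{eq:ext}
h_i=x_s\wedge p_0\quad(i\in L_1),\qquad h_i=p_{t-1}\quad(i\in L_t,\ t\geqslant2),\qquad h_s=\ov{p_{k-1}}.
\end{equation}
Switching $s$ shows that this is a ring, whose last layer is $L_k\cup\{s\}$ with function $p_k\vee\ov{x_s}$. Its level $\mu$ equals $\lambda$ when $x_s=1$. When $x_s=0$, it is the number of changes in the sequence $0,p_1,\dots,p_{k-1},1$. The following lemma is proved in the appendix.

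\begin{lemma}\label{l:extra}
Let $f$ be a hosted map on $K\cup\{s\}$, and assume Theorem~\ref{th:core} for maps with fewer cells. Suppose that $f_s$ is not constant, that freezing $s$ at $1$ gives a ring in normal form on $K$, and that $f_v=x_s\wedge p_0$ for some $v\in L_1$. Suppose that a trap $\varphi$ of $f$ equals $[\lambda\leqslant r]$ when $x_s=1$, with $r$ odd and $1\leqslant r\leqslant k-3$. Then $f$ is the ring~\eqref{eq:ext} and $\varphi=[\mu\leqslant r]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:core}]
We use induction on the number of cells, the case of no cell being trivial. If no literal is safe, then by Lemma~\ref{l:safe} the graph $D(f)$ is a disjoint union of negative cycles of even length. The four states of such a cycle of length two communicate. The longer cycles are rings, and Lemma~\ref{l:ring} concludes.

Otherwise let $\varphi$ be a trap. Among the safe literals, choose one for which the restriction of $\varphi$ depends on as many cells as possible. After switching, it is $(s,1)$. Write $f^c$ and $\varphi^c$ for the results of freezing $s$ at $c$. By induction, $\varphi^1$ is a function of the levels of the rings of $f^1$. The set $W$ of cells on which it depends is a union of such rings.

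\medskip\noindent\textbf{Case 1: $(s,0)$ is not safe, and forces no literal of a cell of $W$.}

Take a forcing sequence from $(s,0)$ to a safe literal $(s',c')$. It exists because $s$, having a safe literal, is on no initial cycle. For $i\in W$, the function $f^1_i$ is not constant and depends only on $W$. So no literal of a cell outside $W\cup\{s\}$ forces a literal of $i$, and the sequence avoids $W$.

We claim that $\varphi(x)=\varphi^1(x_W)$ whenever $x_{s'}=c'$. If $s'=s$, then $c'=1$ and this is clear. Otherwise the restriction of $\varphi$ to $x_{s'}=c'$ equals $\varphi^1$ when $x_s=1$, so it depends on all of $W$. By maximality it depends on nothing else, which proves the claim.

From any $x$ with $x_s=0$, updating the successive forced cells leads to $x_{s'}=c'$ without changing $x_W$. Hence $\varphi(x)\leqslant\varphi^1(x_W)$. A literal forces a value of a cell for $f^R$ exactly when it does so for $f$. The same argument for $f^R$ therefore gives the opposite inequality. Thus $\varphi=\varphi^1$, and Lemma~\ref{l:rigid} concludes.

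\medskip\noindent\textbf{Case 2: $(s,0)$ is safe.}

The induction hypothesis applies to both $f^0$ and $f^1$. We first match their rings. Suppose that a ring $K_0$ of $f^0$ meets a ring $K_1$ of $f^1$. For $i\in K_0\cap K_1$, the functions $f^0_i$ and $f^1_i$ are comparable and not constant. So they depend on a common cell, which again lies in $K_0\cap K_1$. Hence the two rings share a cycle $C$.

A hosted ring has a layer of size one, since otherwise it contains a positive cycle going round twice. So $C$ meets each layer of each ring exactly once. Number the layers $L^0_t,L^1_t$ along $C$, with the even ones on the side of $s$. The cells of the even layers do not depend on $x_s$. It follows that $L^0_t=L^1_t$ for odd $t$, and that the sets $M_t=L^0_t\cup L^1_t$ are disjoint.

The two normal forms prescribe the same signs on the arcs between consecutive sets $L^0_t\cap L^1_t$, and these arcs connect $K_0\cap K_1$. So one switching puts both rings in normal form. Let $p_t$ be the function equal to $p^c_t$ when $x_s=c$. Then $f_i=p_{t-1}$ for all $i\in M_t$, and $p^0_t=p^1_t$ for odd $t$.

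Call \emph{block} either such a union $K_0\cup K_1$, with layers $M_t$, or a ring of one of $f^0,f^1$ that meets no ring of the other. Rings that meet share their odd layers, so the blocks are disjoint. Write $\varphi^c$ as a function $\Phi_c$ of one level per block, the argument being a dummy if the block contains no ring of $f^c$. Call a state \emph{flat} if it is constant on each block layer on the side of $s$. In a flat state, the two rings of a block have equal levels.

By Lemma~\ref{l:push}, for each choice of levels and each $b$, some flat state with these levels pushes $s$ to $b$. In that state $s$ can change from $\ov b$ to $b$. Therefore $\Phi_0=\Phi_1$. In particular this function depends only on blocks of the form $K_0\cup K_1$.

Take a block on which it depends. If $p^0_t=p^1_t$ for all $t$, this block is a ring of $f$. Suppose instead that $p^0_t\neq p^1_t$ for some even $t$. We show that $f_s=p_{t-1}$, after switching $s$ so that $p_t$ increases with $x_s$.

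Fix a state of $M_t$ in which $p_t=x_s$. Let $h$ be the ring obtained from $K_1$ by replacing its layer $t$ by $\{s\}$. Its arcs not ending at $s$ belong to $H$. Fix the levels of the other blocks so that $\Phi_1$ has a nontrivial threshold $r$, and let $y$ be a flat state with these levels of the cells outside $K_0\cup K_1\cup\{s\}$. A state of $h$ that is constant on its even layers extends to $V$: use $y$, the fixed state of $M_t$, and the same constants on the other even sets $M_{t'}$. On such states $\varphi$ equals $1$ exactly when the level of $h$ is at most $r$. As $f_s$ does not depend on the even sets $M_{t'}$, Lemma~\ref{l:local} gives $f_s(\cdot,y)=p_{t-1}$. We can choose $y$ pushing $s$ to either value, so $f_s=p_{t-1}$ by~\eqref{eq:sandwich}.

This identity determines the block and the index $t$, so at most one such pair exists. Adding $s$ to $M_t$ then turns the block into a ring of $f$, whose level on $x_s=c$ is that of $K_c$. Thus $\varphi$ is a function of the levels of rings of $f$.

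\medskip\noindent\textbf{Case 3: $(s,0)$ forces a literal of a cell $v\in W$.}

Let $K$ be the ring of $f^1$ containing $v$. Choose its normal form so that $v\in L_1$ and the forced value is $0$. Then $f_v=x_s\wedge p_0$. Write states as $(x,x_s,y)$, with $x\in\B^K$. Fix the levels of all other rings of $f^1$ so that $\varphi^1=[\lambda\leqslant r]$, where $r=2m+1$ and $0\leqslant m\leqslant(k-4)/2$. Let $\Lambda$ be the set of states $y$ with these levels.

For $y\in\Lambda$ put $E_y=f_s(\cdot,\cdot,y)$. If $E_y$ is not constant, Lemma~\ref{l:extra} shows that freezing $y$ gives the ring~\eqref{eq:ext}, and that $\varphi(\cdot,\cdot,y)=[\mu\leqslant r]$. So each $E_y$ is one of the three functions $0<\ov{p_{k-1}}<1$.

Suppose first that $E_y=\ov{p_{k-1}}$ for all $y\in\Lambda$. By Lemma~\ref{l:push} and~\eqref{eq:sandwich}, the ring~\eqref{eq:ext} is a ring of $f$. By Lemma~\ref{l:ring}(b), $\varphi(\cdot,\cdot,y)$ is then a function of $\mu$ for every $y$, in $\Lambda$ or not. So $\varphi$ is obtained from $\varphi^1$ by replacing $\lambda$ with $\mu$, and Lemma~\ref{l:rigid} concludes.

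It remains to exclude that some $E_y$ is constant. In that event the $E_y$, $y\in\Lambda$, are not all equal, since otherwise $f_s$ would be constant by Lemma~\ref{l:push} and~\eqref{eq:sandwich}. By induction, the states with $\lambda=r$ and $y\in\Lambda$ form a strong component of $\Gamma(f^1)$. One of its arcs therefore changes a cell $u$, leading from $y$ to $y'$ with $E_y<E_{y'}$. Switch $u$ so that it rises. Then $u\to s$ is a positive arc.

The in-neighbours $j$ of $u$ in $K$ lie in even layers, and the cycle $v\to\dots\to j\to u\to s\to v$ shows that $j\to u$ is negative. An arc $s\to u$ is negative as well. Hence $u$ can rise, from $y$ to $y'$, whenever $s$ and all even layers are $0$. In each of the three possible situations below, this gives a path from $\varphi=1$ to $\varphi=0$. Layers that are not mentioned are set to $0$.
\begin{itemize}
\item $E_y=0$ and $E_{y'}=\ov{p_{k-1}}$. Set $L_1$ and $m$ of the layers $L_3,L_5,\dots,L_{k-3}$ to $1$. The path $(x,1,y)\to(x,0,y)\to(x,0,y')$ starts with $\lambda=r$ and ends with $\mu=r+2$.
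\item $E_y=\ov{p_{k-1}}$ and $E_{y'}=1$. Set $L_{k-1}$ and $m$ of the layers $L_3,L_5,\dots,L_{k-3}$ to $1$. The path $(x,0,y)\to(x,0,y')\to(x,1,y')$ starts with $\mu=r$ and ends with $\lambda=r+2$.
\item $E_y=0$ and $E_{y'}=1$. Make $L_1$ pivotal for $v$ with $x_v=1$. Set $L_2$, $L_3$ and $m$ of the layers $L_5,L_7,\dots,L_{k-1}$ to $1$, so that $\lambda=r$. From $(x,1,y)$, let $s$, $v$ and $L_2$ fall, and then let $u$ and $s$ rise. Now $\lambda=r+2$.
\end{itemize}
Each path contradicts the fact that $\varphi$ is a trap.
\end{proof}

\subsection{Transitivity}

\begin{theorem}\label{th:maps}
Suppose that
\begin{enumerate}
\item[(i)] every cycle of $D(f)$ other than a loop is negative and of even length;
\item[(ii)] every cell with a positive loop also has a negative loop, and lies on no longer cycle.
\end{enumerate}
Then $G_f$ is transitive, and hence chaotic, if and only if $f$ has no constant component and no ring.
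\end{theorem}

\begin{proof}
A constant component or a ring yields a nonconstant trap. Conversely, suppose there is neither. We add the strong components of $D(f)$ one at a time, in topological order. Let $U$ be the union of those already added, and let $C$ be the next one. The cells of $U$ depend only on $U$, and we assume that all states of $U$ communicate. For $i\in C$ and $x\in\B^C$, put
\[
g_i(x)=\max_{y\in\B^U}f_i(x,y)\ \text{ if }x_i=0,\qquad g_i(x)=\min_{y\in\B^U}f_i(x,y)\ \text{ if }x_i=1.
\]
Each arc of $\Gamma(g)$ can be followed by $f$ after bringing $U$ to a suitable state. So it suffices to prove that $\Gamma(g)$ is strongly connected.

Let $C=\{i\}$. If $g_i(c)=c$, then $f_i=c$ whenever $x_i=c$. So $i$ has no negative loop, hence no loop by (ii), and $f_i$ is constant. This is excluded, so $g_i=\ov{x_i}$.

Let $|C|\geqslant2$. The subgraph induced on $C$, with a negative loop added at each cell, is a host. Maxima and minima preserve monotonicity, and each $g_i$ decreases with $x_i$, so $g$ is hosted. If $i$ has no in-neighbour in $U$, then $g_i=f_i$. If it has one, then $f_i(x,\cdot)$ takes both values for some $x$. As $f_i$ decreases with $x_i$, the cell $i$ then has a negative loop in $D(g)$, and so belongs to no ring of $g$. Thus $g$ has no constant component, and a ring of $g$ would be a ring of $f$. Theorem~\ref{th:core} concludes.
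\end{proof}

\begin{remark}
Theorem~\ref{th:old} is the case in which (i) is vacuous. More generally, under (i) and (ii), $f$ is chaotic as soon as each cell can be reached from a cycle of length at most two. For example, let $\N$ be even. For $j\geqslant2$, let $f_j$ be any increasing function of $x_{j-1},x_{j-3},\dots$ that depends on $x_{j-1}$. Let $f_1$ be any decreasing function of $x_2,x_4,\dots,x_{\N}$ that depends on $x_2$ and $x_{\N}$. All these maps are chaotic, although their interaction graphs are strongly connected and have no loop.
\end{remark}

\subsection{Chaos}

A signed digraph $D$ \emph{forces chaos} if every $f$ with $D(f)=D$ is chaotic. A \emph{blown-up cycle} is a digraph whose vertices are partitioned into $k\geqslant3$ nonempty layers, and whose arcs are exactly all those from one layer to the next, cyclically.

\begin{theorem}\label{th:main}
A simple signed digraph $D$ forces chaos if and only if
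\begin{enumerate}
\item $D$ has no source;
\item every cycle of $D$ is negative;
\item every cycle of $D$ is a loop or has even length;
\item no initial component of $D$ is a blown-up cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem~\ref{th:maps}, since the first excludes constant components and the last excludes rings.

For necessity, note that every simple graph is the interaction graph of its \emph{conjunctive} map. In this map, $f_i$ is the conjunction of the $x_j$ over the positive arcs $j\to i$ and of the $\ov{x_j}$ over the negative ones. A source gives a constant component, which proves condition~1.

If $D$ has a positive cycle, switch so that all its arcs are positive, and take the conjunctive map. Once all cells of the cycle are $0$, they remain so. This proves condition~2.

A negative cycle of odd length at least three becomes positive when the signs of all arcs other than loops are changed. The graph so obtained carries a map that is not chaotic. Its reverse is not chaotic either, and has interaction graph $D$. This proves condition~3.

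Finally, assume conditions 2 and 3, and let an initial component be a blown-up cycle with layers $L_1,\dots,L_k$. Call one of its arcs \emph{normal} if it is negative and enters $L_1$, or is positive and enters another layer. Choose $c_t\in L_t$, and switch so that the arcs of the negative cycle $c_1,\dots,c_k$ are normal. Switch each other $i\in L_t$ so that $c_{t-1}\to i$ is normal. Replacing $c_t$ by $i$ in the cycle shows that $i\to c_{t+1}$ is normal. Replacing $c_t,c_{t+1}$ by $i,j$ then shows that every arc $i\to j$ is normal. So the component carries a ring, in which each $p_t$ is a conjunction. Completed by conjunctions on the other cells, this gives a map on $D$ that is not chaotic.
\end{proof}

\begin{corollary}\label{c:poly}
Whether a simple signed digraph forces chaos can be decided in time polynomial in $\N$.
\end{corollary}

\begin{proof}
Condition 1 is immediate. Condition 3 says that each strong component is bipartite once its loops are removed. For condition 4, the only possible layers are the classes of vertices with the same in-neighbours. Condition 2 says that no cycle has even length after each positive arc is subdivided once. The existence of an even cycle in a digraph can be decided in polynomial time~\cite{RST,McC}.
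\end{proof}

\section{The case of non-monotone interactions}\label{s:hard}

Theorem~\ref{th:maps} allows parallel arcs of opposite signs between strong components. However, unless $\mathrm P=\mathrm{NP}$, Corollary~\ref{c:poly} does not extend to all graphs with such arcs. A result of the same kind is proved for synchronization in~\cite{ARS}.

\begin{theorem}
Deciding whether an interaction graph forces chaos is coNP-hard, even if all pairs of parallel arcs leave the same vertex.
\end{theorem}

\begin{proof}
Take a formula in conjunctive normal form, with nonempty clauses in which no variable is repeated. By repeating clauses, assume that their number is $2^d$ with $d\geqslant1$. We build $D$ from the following cells:
\begin{itemize}
\item a cell $z$ with a negative loop, a cell $o$, and a cell $o'$ with a positive arc from $o$;
\item for each variable, a cell with a positive arc from $o$ and a negative arc from $o'$;
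\item for each clause, a cell with an arc from each of its variables, signed as in the clause;
\item the inner nodes of a complete binary tree whose leaves are the clause cells, the root being present in two copies $a$ and $b$.
\end{itemize}
Regard $a$ and $b$ as the children of $o$, and call $o$ and the inner nodes \emph{selectors}. Each selector receives a positive arc from both its children, and arcs of both signs from $z$.

Let $D(f)=D$. Then $f_z=\ov{x_z}$. At a selector, the two values of $x_z$ give two incomparable increasing functions of two variables, which must be the two projections. So a selector can copy either child, after an update of $z$ if needed. Conversely, such rules produce exactly the prescribed arcs, so $D$ is an interaction graph.

Suppose that the formula has a satisfying assignment. Give a variable cell the rule $x_o\vee\ov{x_{o'}}$ if the variable is true, and $x_o\wedge\ov{x_{o'}}$ otherwise. Give each clause cell its clause as its rule. Set the variable cells to the assignment and all other cells to $1$. From then on only $z$ can change, so this map is not chaotic.

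Suppose that the formula is unsatisfiable, and let $D(f)=D$. In any state, some clause has all its literals false. By considering the complementary assignment, some clause also has all its literals true. Updating these two cells gives them the values $0$ and $1$. Carry the first value up the tree to $a$, and then the second to $b$. So every state reaches $Q=\{x_a=0,\ x_b=1\}$.

For $f^R$, the clause rules are negated and each selector copies the negation of a child. All leaves have the same depth, so the same argument applies. Hence every state is reachable from $Q$ in $\Gamma(f)$. Finally, freezing $a$ at $0$ and $b$ at $1$ leaves a map with no constant component, whose only cycle is the loop at $z$. By Theorem~\ref{th:maps}, the states of $Q$ communicate. So $f$ is chaotic.

Thus $D$ forces chaos if and only if the formula is unsatisfiable.
\end{proof}

\section{Discussion and future work}\label{s:disc}

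For locally monotone systems, we have determined exactly when the interaction graph guarantees the transitivity assumed in~\cite{BG}. On such a graph the rules can be chosen freely, for instance from a key, with no test on the $2^{\N}$ states. In contrast with Theorem~\ref{th:old}, every cell may influence every other one through feedback. The guarantee is topological, and says nothing by itself about statistical or cryptographic quality.

Three questions are left open. A graph that does not force chaos may still carry some chaotic maps, and we have not characterized these graphs. For graphs that are not simple, we have only a lower bound on the complexity of the decision problem. Finally, we have not estimated the diameter of $\Gamma(f)$, which would measure how quickly transitivity takes effect.

\section{Appendix: Adding one cell to a ring}

\begin{proof}[Proof of Lemma~\ref{l:extra}]
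Since $s\to v$ is an arc, $s$ is on the side of the even layers. So $f_i=p_{t-1}$ on every even layer $L_t$, whatever $x_s$ is, and $f_s$ depends only on $x_s$ and the odd layers. Let $P$ be the set of cells of $K$ on which $f_s$ depends. Put
\[
Z=\{i\in L_1: f_i=x_s\wedge p_0\},\qquad Z'=L_1\setminus Z.
\]
Any cell of $Z$ can play the role of $v$. We use three facts.

\begin{itemize}
\item[(F1)] For $j\in P$, the arc $j\to s$ is positive if $j\in L_1\setminus\{v\}$, and negative otherwise. To see this, follow the ring from $v$ to $j$ and close the cycle through $s$. Moreover $P\cap(L_1\setminus\{v\})\subseteq Z'$, because for $j\in P\cap Z$ we may take $j$ in place of $v$, which makes $j\to s$ negative.

\item[(F2)] Suppose that $L_{k-1}\subseteq P$, or that $P$ meets $L_1\setminus\{v\}$. Then for $t\geqslant2$, each $w\in L_t$ can fall whenever $p_{t-1}=0$. Only odd $t$ needs proof. Follow the ring from $w$ to a cell of $P$ in $L_{k-1}$ ($w$ itself if $t=k-1$) or in $L_1\setminus\{v\}$, and go on to $s$. This path is negative by (F1). So an arc $s\to w$ must be positive, and $f_w\leqslant p_{t-1}$.

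\item[(F3)] Reversing $f$ and switching the odd layers preserves the hypotheses of the lemma and the set $Z$. By Lemma~\ref{l:ring}(d), it replaces $\varphi,\lambda,\mu,r$ by $1-\varphi$, $k-\lambda$, $k-\mu$, $k-r-2$.
\end{itemize}

\noindent\textbf{Step 1: the lemma holds if $Z=L_1$.}

Freeze $L_k$ at $0$, obtaining a map $f'$ and a trap $\varphi'$. No component of $f'$ is constant, and $f'_i=x_s$ for $i\in L_1$. Let $1\leqslant t<k$. By Lemma~\ref{l:ring}(c), complementing the word if necessary to have $p_k=0$, we can fix $x_s=1$ and the layers other than $L_t$ so that $\varphi'$ becomes $p_t$ or $\ov{p_t}$. So $\varphi'$ depends on every cell of $L_1,\dots,L_{k-1}$. By Theorem~\ref{th:core} for $f'$, all these cells lie in rings of $f'$.

A ring contains the in-neighbours of its cells, so all these rings contain $s$ and coincide. In this ring $\{s\}$ is a layer, being the in-neighbourhood of $v$, and $L_t$ lies $t$ layers after it. No $L_t$ lies in the layer $\{s\}$, and there are no other cells. So the layers are exactly $\{s\},L_1,\dots,L_{k-1}$. Consequently $f_s$ depends on $L_{k-1}$ only, and $\varphi'$ depends on $L_{k-1}$ only through $f_s$. Taking $t=k-1$ above, we see that $p_{k-1}$ is a function of $f_s$. By (F1), $f_s=\ov{p_{k-1}}$. In particular (F2) applies, and the ring~\eqref{eq:ext} is hosted.

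Now take any state with $x_s=0$, and consider the sequence $0,p_1,\dots,p_{k-1},1$, indexed from $0$ to $k$. Treat its maximal runs of ones from right to left, as follows. Given a run $[a,b]$, let $L_{b+1}$ rise if $b$ is odd. Then, with $e=2\lceil b/2\rceil$, let $L_a,\dots,L_{e-1}$ fall in this order. These falls are possible by (F2) and because $Z=L_1$. The run is reduced to the single even position $e$. The next run has already been reduced to a position at least $e+2$, so no two runs merge, and $\mu$ is unchanged.

At the end $p_1=p_{k-1}=0$. So $s$ can rise, and this does not change $\mu$ either. Hence $\varphi\leqslant[\mu\leqslant r]$. By (F3), the opposite inequality holds too. Lemma~\ref{l:rigid} now shows that $f$ is the ring~\eqref{eq:ext}.

\medskip\noindent\textbf{Step 2: $Z'$ is empty.}

Suppose not. As in the proof of Lemma~\ref{l:local}, for $w\in Z'$ and $x_s=0$ the function $f_w$ is a decreasing function of $x_w$ and of the even layers. It is not identically $0$, since $w\notin Z$. So every cell of $Z'$ can rise when $s$ and all even layers are $0$.

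There are $v\in Z$, $w\in Z'$ and values of the other cells of $L_1$ for which $p_1$ is $x_v\wedge x_w$ or $x_v\vee x_w$. Otherwise all mixed second differences of $p_1$ between $Z$ and $Z'$ would vanish. Then $p_1$ would be the sum of a nonconstant integer function of $x_Z$ and one of $x_{Z'}$, and would take at least three values. From now on we use this $v$.

A state $\gamma$ of $L_1\setminus\{v\}$ makes $p_1$ equal to $0$, $x_v$ or $1$. Call it \emph{low}, \emph{pivotal} or \emph{high} accordingly. Let $\gamma^-$ and $\gamma^+$ be obtained from $\gamma$ by setting $Z'$ to $0$ and to $1$. We have just found a pivotal $\gamma$ for which $\gamma^-$ is low or $\gamma^+$ is high.

The hypothesis of (F2) holds. Indeed, if $P$ avoids $L_1\setminus\{v\}$, we may freeze these cells at $\gamma$, and Step~1 gives $f_s=\ov{p_{k-1}}$.

Let $\alpha(\gamma)\leqslant\beta(\gamma)$ be the minimum and the maximum of $f_s$ when $L_1\setminus\{v\}$ is in state $\gamma$. By (F1), they are attained when $s$, $v$ and $L_3,L_5,\dots,L_{k-1}$ are all $1$ and all $0$, respectively. Since $f_s$ is not constant, (F1) also gives $\alpha(\gamma^-)=0$ and $\beta(\gamma^+)=1$. We can choose the pivotal state $\gamma$ so that
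\[
\text{(A)}\ \ \gamma^-\text{ is low and }\beta(\gamma)=1,\qquad\text{or}\qquad\text{(B)}\ \ \gamma^+\text{ is high and }\alpha(\gamma)=0.
\]
Indeed, if $\gamma^-$ is low and $\gamma^+$ is high, this follows from $\alpha\leqslant\beta$. If $\gamma^+$ is not high, it is pivotal, and replacing $\gamma$ by $\gamma^+$ gives (A). If $\gamma^-$ is not low, replacing $\gamma$ by $\gamma^-$ gives (B). The symmetry (F3) exchanges (A) and (B), so we assume (A).

Write $r=2m+1$, so that $2m+3\leqslant k-1$. Start with $x_s=x_v=1$ and with $\gamma^-$ on the rest of $L_1$. Set $L_2,L_4,\dots,L_{2m+2}$ to $0$, and all remaining layers to $1$. Then $p_0=p_1=0$ and the level is $r$. Make the following updates.
\begin{enumerate}
\item The cell $s$ falls, since $\alpha(\gamma^-)=0$.
\item The layers $L_{2m+3},L_{2m+4},\dots,L_k$ fall in this order, by (F2). All even layers are now $0$.
\item Cells of $Z'$ rise so as to turn $\gamma^-$ into $\gamma$. Now $p_1=1$.
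\item The layers $L_{2m+2},L_{2m+1},\dots,L_2$ are updated in this order. The even ones rise, and the odd ones fall by (F2).
\item The cell $v$ falls, since $x_s=0$. Then $s$ rises, since $\beta(\gamma)=1$.
\end{enumerate}
In the final state $x_s=1$, and $p_t=1$ exactly for $t=0,2,4,\dots,2m+2$. The level is $2m+3=r+2$. So this path goes from $\varphi=1$ to $\varphi=0$, a contradiction. Hence $Z=L_1$, and Step~1 completes the proof.
\end{proof}

\end{document}
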